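# The Veblen–Bachmann hierarchy for computability theorists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Montalbán determined the logical strength and the computational content of the statement that the Veblen function $\varphi_\alpha$ preserves well-orders. We extend both results from ordinal indices $\alpha$ to arbitrary predilators $D$. The $D$-th function of the Veblen–Bachmann hierarchy preserves well-orders if and only if every set lies in an $\omega$-model of $\omega$-model reflection iterated along $D$. We deduce equivalences for the Veblen functions of every finite arity and of transfinite arity, and a well-ordering principle for $\omega$-models of $\Pi^1_n$ bar induction for every $n$.

## 1. Introduction

### 1.1 Previous results

Write $\mathrm{WOP}(F)$ for "$F(X)$ is a well-order whenever $X$ is". For a computable ordinal $\alpha$, Marcone and Montalbán [MM] proved the following.

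* $\mathrm{WOP}(\varphi_\alpha)$ is equivalent to $\Pi^0_{\omega^\alpha}\text{-}\mathsf{CA}_0$.
* If $X$ is computable and $\varphi_\alpha(X)$ has a computable descending sequence, then $0^{(\omega^\alpha)}$ computes a descending sequence in $X$. For some such $X$, the jump of every descending sequence computes $0^{(\omega^\alpha)}$.

They also reproved Friedman's theorem that $\mathrm{WOP}(X\mapsto\varphi_X(0))$ is equivalent to $\mathsf{ATR}_0$; see also [RW2].

Several stronger functions have since been treated individually. There are well-ordering principles for $\omega$-models of $\mathsf{ATR}_0$ (Rathjen [Ra]), of full bar induction (Rathjen and Valencia Vizcaíno [RV]), and of $\Pi^1_1$-comprehension with bar induction (Thomson [Th]). Freund, Kowalik and Manca [FKM] give one for the principle $\Pi^1_1\text{-}\mathsf{CA}_0^\Gamma$.

There are also general results. Arai [Ar] showed that one derivative of a suitable normal function corresponds to one step of $\omega$-model reflection. Pakhomov and Walsh [PW] treated reflection iterated along linear orders, which corresponds to the binary Veblen function. Freund [F1, F2] showed that $\Pi^1_1$-comprehension is equivalent to the well-foundedness of the Bachmann–Howard fixed points of all dilators together.

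We give an equivalence for each individual predilator, with a matching computability-theoretic theorem.

### 1.2 Definitions

All orders are countable and linear. We put $X{\restriction}x=\{y:y<x\}$. The product $X\times Y$ is lexicographic with the first coordinate dominant, and is also written $Y\cdot X$.

**Predilators** (Girard [Gi]). A *term functor* $F$ consists of a set of symbols with arities and a comparison table. The linear order $F(X)$ consists of the terms $d(x_1,\dots,x_k)$ with $x_1<\dots<x_k$ in $X$. Two terms are compared according to their symbols and the relative order of their arguments. The *support* of a term is its set of arguments. An embedding $f$ of orders induces an embedding $F(f)$ by substitution. We regard any uniformly computable system of finite terms with these properties as presented in this way.

A *predilator* is a term functor that is weakly increasing in the arguments of each symbol. A *dilator* is a predilator that preserves well-orders. We write $\Omega$ for the identity functor and regard orders as constant functors. Sums and products are pointwise.

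For an order $Y$ and $t\in D(Y)$, put
$$D^Y(C)=D(Y+C),\qquad D^{Y,t}(C)=D(Y+C){\restriction}t .$$
A *natural embedding* is a family of embeddings commuting with substitution. It necessarily preserves supports. Write $E\lesssim D$ if $E$ embeds naturally into $D^Y$ for some well-order $Y$. This relation is transitive. Write $E\prec D$ if $E+1\lesssim D$. Equivalently, $E$ embeds naturally into some $D^{Y,t}$ with $Y$ a well-order.

**The functions.** A *collapse* is a map $\theta:F(C)\to C$ such that

* (C1) every element of $\operatorname{supp}\sigma$ is below $\theta\sigma$;
* (C2) if $\sigma<\tau$ and $\operatorname{supp}\sigma<\theta\tau$, then $\theta\sigma<\theta\tau$.

Freund [F2] constructs in $\mathsf{RCA}_0$ a linear order $\vartheta F$ of finite terms, uniformly computable in $F$, with a bijective collapse $\vartheta:F(\vartheta F)\to\vartheta F$. The elements of $\operatorname{supp}\sigma$ are the immediate subterms of $\vartheta\sigma$. Define
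$$H_{D,X}=1+(\Omega+D)\times\Omega+X,\qquad \Phi_D(X)=\vartheta H_{D,X}.$$
In the order of the summands, we write the terms of $B=\Phi_D(X)$ as
$$0,\qquad [a,b],\qquad \varphi_t(b),\qquad c_x\qquad\quad(a,b\in B,\ t\in D(B),\ x\in X).$$

This is the Veblen–Bachmann hierarchy in fixed-point-free notation. By [F3], the orders $\Phi_0(X)$, $\Phi_X(0)$ and $\Phi_\Omega(X)$ are bi-embeddable with the usual systems $\varepsilon_X$, $\varphi_{1+X}(0)$ and $\Gamma_X$. In the customary dictionary, the index $\alpha$ gives $\varphi_{1+\alpha}$, the index $\Omega\cdot\alpha+\beta$ with $\alpha>0$ gives the ternary function $\varphi(\alpha,\beta,\cdot)$, and so on. The proofs do not use this dictionary.

**Reflection.** A *model* is a countable coded $\omega$-model of $\mathsf{ACA}_0$ with its full satisfaction relation. A model of a sentence is understood to contain the set parameters of that sentence. For $n\ge1$, let $\Diamond_n\psi$ say:

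> For every true $\Pi^1_n$ sentence $\pi$ with set parameters, there is a model of $\pi\wedge\psi$.

Using a universal $\Pi^1_n$ formula, this is a $\Pi^1_{n+1}$ statement. It extends to $\Sigma^1_{n+1}$ sentences $\pi$, because witnesses can be taken as parameters. The statement $\Diamond_1\psi$ says that every set lies in a model of $\psi$.

The diagonal lemma gives a $\Pi^1_{n+1}$ formula $R_n$ such that $\mathsf{ACA}_0$ proves
$$R_n(D)\ \leftrightarrow\ \forall E\prec D\ \Diamond_nR_n(E).$$
For constant $D$ this is the usual recursion for iterated reflection.

### 1.3 Results

**Theorem A.** $\mathsf{RCA}_0$ proves that for every predilator $D$, the principle $\mathrm{WOP}(\Phi_D)$ holds if and only if every set lies in a model of $R_1(D)$.

A *presentation* of an $\omega$-model is an enumeration of its sets, together with the truth values of all arithmetical sentences with parameters from the enumeration.

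**Theorem B.** Let $D$ be a $Z$-computable predilator. Let $\mathcal P$ be the class of presentations of $\omega$-models of $\mathsf{ACA}_0+R_1(D)$ that contain $Z$.

1. If $X$ and a descending sequence in $\Phi_D(X)$ are $Z$-computable, then every member of $\mathcal P$ computes a descending sequence in $X$.
2. There is a $Z$-computable $X$, with a $Z$-computable descending sequence in $\Phi_D(X)$, such that $(Z\oplus f)'$ computes a member of $\mathcal P$ for every descending sequence $f$ in $X$.

For a computable ordinal $\alpha$, the statement $\Diamond_1R_1(\alpha)$ expresses the existence of $\omega^{1+\alpha}$-th jumps (see [PW, §2]), and the least degree in $\mathcal P$ is that of $Z^{(\omega^{1+\alpha})}$. So the case $D=\alpha$ gives the two theorems of [MM] for $\varphi_{1+\alpha}$, in the present notation. The case $D=\Omega$ of Theorem A is Rathjen's theorem on $\Gamma_X$.

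The next theorem connects the hierarchy with familiar theories. Let $\Omega^D(C)$ consist of the finite sequences $((t_1,y_1),\dots,(t_r,y_r))$ with $t_1>\dots>t_r$ in $D(C)$ and $y_i\in1+C$. Order them lexicographically, with proper initial segments smaller. These are the normal forms $\Omega^{t_1}y_1+\dots+\Omega^{t_r}y_r$. Put $\Omega_0(D)=D$ and $\Omega_{j+1}(D)=\Omega^{\Omega_j(D)}$.

**Theorem C.** Fix $n\ge1$ and $k\ge0$. The following are equivalent over $\mathsf{RCA}_0$:

1. Every set lies in a model of $R_{n+1}(k+1)$.
2. $\Phi_{\Omega_{n-1}(\Omega^k\cdot X)}(0)$ is a well-order for every well-order $X$.

Over $\mathsf{ACA}_0$, the principle $R_{n+1}(1)$ is equivalent to $\Pi^1_n$ bar induction [JS], and $R_2(2)$ is equivalent to $\Sigma^1_1$ transfinite dependent choice [Rü]. So Theorem C includes these equivalences:

| Well-ordered for all well-orders $X$ | Every set lies in a model of |
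|---|---|
| $\Phi_{\Omega^1\cdot X}(0)$, the ternary $\varphi(X,0,0)$ | $\Sigma^1_1\text{-}\mathsf{TDC}_0$ |
| $\Phi_{\Omega^k\cdot X}(0)$, the $(k+2)$-ary $\varphi(X,0,\dots,0)$ | $(k+1)$-fold $\Pi^1_2$ reflection |
| $\Phi_{\Omega^X}(0)$, the Veblen function of transfinite arity | $\Pi^1_2\text{-}\mathsf{BI}_0$ |
| $\Phi_{\Omega_{n-1}(X)}(0)$ | $\Pi^1_n\text{-}\mathsf{BI}_0$ |

Suzuki [Su] showed that, for $n>1$, Towsner's $\Sigma^0_n$ relative leftmost path principle is equivalent to the right side of the last row at level $n+1$. It is therefore equivalent to $\mathrm{WOP}(X\mapsto\Phi_{\Omega_n(X)}(0))$.

To my knowledge, Theorems A and B are new for general $D$, and Theorem C is new except for $(n,k)=(1,0)$, which is a form of Friedman's theorem. Ordinal analyses of theories in the table are known [RW1, Pr]; see also the reflection calculus of Pakhomov and Lazar [PL].

### 1.4 Methods

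The central construction, in Section 3, combines the recursion on lengths of strings from [MM] with the Gentzen–Takeuti embedding of an order into a power of $\omega$. It gives an effective form of the hard direction of Arai's theorem, for arbitrary term functors and without cut elimination. Section 5 uses an argument in the style of the Schmerl–Beklemishev reduction property [Be]; compare [Pr, PW].

As in [PW], we use *reflexive induction*: to prove a sentence in $\mathsf{ACA}_0$, we may assume that it holds in all models. This follows from Löb's theorem, since $\mathsf{ACA}_0$ proves that its theorems hold in all models. Unless stated otherwise, we reason in $\mathsf{ACA}_0$.

## 2. The orders $\Phi_D(X)$

Conditions (C1) and (C2) imply

* (C3) if $\vartheta\sigma<\vartheta\tau$, then either $\sigma<\tau$, or $\vartheta\sigma\le u$ for some $u\in\operatorname{supp}\tau$.

They also give the following facts about $\Phi_D(X)$. The term $0$ is least. The map $x\mapsto c_x$ is increasing. The operation $[a,b]$ is increasing in each argument and exceeds both. The segment below each $c_x$ is closed under $[\cdot,\cdot]$ and $\varphi$.

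The next lemma is a variant of the minimality of $\vartheta F$ proved in [F2].

**Lemma 1.** Let $\theta:F(C')\to C'$ be a collapse. Let $C$ be an order with a height function into $\mathbb N$ and a map $\pi:C\to F(C)$ such that:

1. the elements of $\operatorname{supp}\pi c$ have smaller height than $c$;
2. if $c<c'$, then either $\pi c<\pi c'$ and $\operatorname{supp}\pi c<c'$, or $c\le u$ for some $u\in\operatorname{supp}\pi c'$.

Then $j(c)=\theta(F(j)(\pi c))$ defines an embedding $C\to C'$, computable from the data. In particular, $\vartheta F$ embeds into $C'$.

*Proof.* We show by induction on $|S|$ that $j$ is defined and increasing on each finite $S\subseteq C$ closed under $c\mapsto\operatorname{supp}\pi c$. Remove an element of maximal height to obtain $S_0$. Every $\pi c$ with $c\in S$ lies in $F(S_0)$, so $j$ is defined on $S$.

For $c<c'$ in $S$, use a side induction on the sum of the heights. In the first case of (2), it gives $j[\operatorname{supp}\pi c]<j(c')$, and (C2) applies. In the second case, it gives $j(c)\le j(u)$, and $j(u)<j(c')$ by (C1). ∎

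Consequently, a natural embedding $D\to D'$ and an embedding $X\to X'$ induce an embedding $\Phi_D(X)\to\Phi_{D'}(X')$.

### 2.1 Closure

Let $d$ be a $k$-ary symbol of $D$. For an order $L$, let $t_L\in D(L+k)$ be $d$ applied to the $k$ added points. Define a term functor by
$$F_d(L)=\Phi_{E_L}(L),\qquad E_L=D^{L+k,\,t_L}.$$
Suppose $t=d(\bar y)\in D(Y)$ and $L=Y+W$. Monotonicity gives $t\le t_L$, so $\Phi_{D^{Y,t}}(W)$ embeds into $F_d(L)$. Hence
$$\forall d\ \mathrm{WOP}(F_d)\quad\Longrightarrow\quad\forall E\prec D\ \mathrm{WOP}(\Phi_E).\tag{1}$$

Let $\omega^\Omega$ be the functor $L\mapsto\omega^L$ of formal Cantor normal forms. For a term functor $F$, put $F^*=(F+1)\times\Omega$, and call the added top element $\top$.

Let $B$ be an order with an increasing family $(c_x)_{x\in X}$. We say that $B$ *absorbs* $F$ if from each $b\in B$ we can compute an element $G(b)\in B$ and an embedding
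$$\iota_b:F(B{\restriction}b)\to B{\restriction}G(b),$$
in such a way that $b<c_x$ implies $G(b)<c_x$. Computations are relative to a fixed oracle for the data. If $B$ absorbs $F$ and $F'$, then it absorbs $F\circ F'$, with bound $G\circ G'$.

**Lemma 2.** $B=\Phi_D(X)$ absorbs $\omega^\Omega$ and all $F_d$, uniformly in $d$. If it absorbs $F$, then it absorbs $F^*$, again uniformly.

*Proof.* For $\omega^\Omega$, use $G(b)=[b,0]$ and
$$\omega^{u_1}+\dots+\omega^{u_r}\ \mapsto\ [u_1,[u_2,\dots[u_r,0]\dots]].$$
If all $u_i<u$, then induction and (C2) show that this term is below every $[u,v]$. This proves the bound. After cancelling common initial parts, it also proves that the map is increasing.

For $F^*$, extend $\iota_b$ by $\iota_b(\top)=G(b)$ and send $(a,l)$ to $[[b,\iota_ba],l]$. Since $l<b<[b,\iota_ba']$ for all $a'$, condition (C2) shows that this map is increasing and bounded by $[[b,G(b)],b]$.

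For $F_d$, put
$$L=B{\restriction}b,\qquad b_0=b,\qquad b_{i+1}=[0,b_i],\qquad m=b_k,\qquad t=d(b_0,\dots,b_{k-1}).$$
Let $G(b)=\varphi_t([m,b])$ and $C'=\{z:m\le z<G(b)\}$. Identify $L+k+C'$ with the suborder $L\cup\{b_0,\dots,b_{k-1}\}\cup C'$ of $B$. Then $E_L(C')$ consists of elements of $D(B)$ below $t$. Define $\theta$ on $H_{E_L,L}(C')$ by
$$0\mapsto m,\qquad(u,v)\mapsto[u,v],\qquad(s,v)\mapsto\varphi_s(v),\qquad l\mapsto\varphi_t([m,l]).$$

For $\sigma\neq0$ we have $\theta\sigma=\vartheta\hat\sigma$, where $\sigma\mapsto\hat\sigma$ is increasing and $\hat\sigma<(t,[m,b])$. The support of $\hat\sigma$ consists of $\operatorname{supp}\sigma$, some elements below $m$, and, when $\sigma=l$, the element $[m,l]$. Thus $m<\theta\sigma<G(b)$, and $\theta$ satisfies (C1).

For (C2), the extra support elements must lie below $\theta\tau$ whenever $\sigma<\tau$. This is clear for those below $m$. If $\sigma=l$, then $\tau=l'>l$ and $[m,l]<[m,l']<\theta\tau$. So $\theta$ is a collapse, and Lemma 1 embeds $F_d(L)$ into $C'$.

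All these bounds stay below $c_x$ when $b<c_x$, by the closure of $B{\restriction}c_x$. ∎

### 2.2 Initial segments

**Lemma 3.** Assume $\mathrm{WOP}(\Phi_E)$ for all $E\prec D$. Let $B=\Phi_D(X)$, where $X$ is any order. Suppose $b=\vartheta\sigma$ has the form $[a,a']$ or $\varphi_t(a)$, and let $Y=\{y\in B:y\le\max\operatorname{supp}\sigma\}$. If $Y$ is well-ordered, then so is $B{\restriction}b$.

*Proof.* Write $B{\restriction}b=Y+C$. By (C3), each element of $C$ is $\vartheta\tau$ for some $\tau<\sigma$.

*Case $b=[a,a']$.* Each element of $C$ is $[u,v]$ with $u\le a$. Hence every element below $b$ has the form $[u_1,[\dots[u_r,y]\dots]]$ with $r\ge0$ and $u_i,y\in Y$. Its value is weakly increasing in $y$, and in the word $u_1\dots u_r$ under Higman's ordering. Higman's lemma is provable in $\mathsf{ACA}_0$ [Si, §X.3], so there is no descending sequence.

*Case $b=\varphi_t(a)$.* Let $F=(H_{D,X})^{Y,\sigma}$. The map $\vartheta^{-1}:C\to F(C)$ satisfies the hypotheses of Lemma 1, by (C1) and (C3). It therefore suffices to find a collapse for $F$ on a well-order.

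Put $E=D^{Y,t}\prec D$ and $B'=\Phi_E(Y+1+Y)$, which is a well-order. Name its constants $c_y$, $m$ and $c'_y$, in this order. Let $C'=\{z\in B':z\ge m\}$. Define an embedding $e:Y+C'\to C'$ by
$$e(y)=[m,c_y]\quad(y\in Y),\qquad e(z)=[m,z]\quad(z\in C').$$
Define $\theta:F(C')\to C'$ by
$$0\mapsto m,\qquad(u,v)\mapsto[eu,ev],\qquad(s,v)\mapsto\varphi_s(ev),\qquad(t,y)\mapsto c'_y,$$
where $u,v\in Y+C'$, $s\in E(C')$ and $y<a$. These cases exhaust $F(C')$. For $\rho\ne0$ we have $\theta\rho=\vartheta\hat\rho>m$, and $\rho\mapsto\hat\rho$ is increasing. Condition (C1) follows from $z<e(z)$.

If $\tau\neq0$, then $\hat\tau$ exceeds every pair $(m,z)$. So the segment below $\theta\tau$ is closed under $z\mapsto[m,z]$. It therefore contains $e(y)$ for every $y\in Y$, and $e(z)$ for every $z\in C'$ below $\theta\tau$. Thus $\operatorname{supp}\rho<\theta\tau$ implies $\operatorname{supp}\hat\rho<\theta\tau$, which gives (C2). ∎

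**Proposition 4.** Let $M$ be a model of $\forall E\prec D\ \mathrm{WOP}(\Phi_E)$. Suppose $M$ contains $X$ and a descending sequence in $B=\Phi_D(X)$. Then
$$I=\{x\in X: M\text{ contains a descending sequence in }B{\restriction}c_x\}$$
is nonempty and has no least element.

*Proof.* Let $W=\{b:M\models\text{“}B{\restriction}b\text{ is well-ordered”}\}$. It contains $0$. By Lemma 3 in $M$ and induction on terms, it contains every term whose constants all lie in $W$.

If a descending sequence in $M$ starts at $b$, then $b\notin W$. So some constant $c_y$ occurring in $b$ is outside $W$, which gives $y\in I$ and $c_y\le b$. Applied to the given sequence, this shows $I\neq\emptyset$. Applied to a sequence below $c_x$, it gives an element of $I$ below $x$. ∎

## 3. The tree construction

**Proposition 5.** Let $(F_i)$ be a $Z$-computable sequence of term functors. There is a $Z$-computable tree $T$, with Kleene–Brouwer order $X$, that has the following properties.

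(a) Every path through $T$ computes a sequence $Z=P_0\le_TP_1\le_T\cdots$, with uniform reductions, satisfying this condition. If $P_m$ computes an order $Y$ and a descending sequence in $F_i(Y)$, then some $P_n$ computes a descending sequence in $Y$. The number $n$ and the reduction can be found effectively.

(b) Suppose $B$ and an increasing family $(c_x)_{x\in X}$ are $Z$-computable, and $B$ absorbs $\omega^\Omega$ and all $F_i^*$, uniformly relative to $Z$. Then $B$ has a $Z$-computable descending sequence.

*Proof.* An instance for $F_i$ can be given as a stream of pairs $(Y_j,a_j)_{j\ge1}$, where $Y_1\subseteq Y_2\subseteq\cdots$ are finite orders, $a_j\in F_i(Y_j)$, and $a_1>a_2>\cdots$. Put $Y_0=\emptyset$ and $a_0=\top$. List all triples consisting of an index $i$, a Turing functional $\Psi$ and a number $m$ as $(i_n,\Psi_n,m_n)$, with $m_n\le n$.

**The trees $T_n$.** We define uniformly $Z$-computable trees $T_n$. We also define maps $K$ from the nonempty nodes of $T_{n+1}$ to $T_n$ that preserve extension and satisfy $|Kv|>|v|$. Let $T_0$ consist of the initial segments of $Z$.

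Let $w\in T_n$ have length at least $2$. Run $\Psi_n$ for $|w|$ steps with oracle $K^{n-m_n}w$. Let $j(w)$ be the number of pairs that it outputs before any violation of the conditions on a stream for $F_{i_n}$. Define the finite order
$$L_n(w)=Y_{j(w)}+\{q_2,\dots,q_{|w|}\}.$$
The $q_k$ are new points, ordered first by increasing $j(w{\restriction}k)$ and then by decreasing $k$. Put
$$s_n(w)=(a_{j(w)},q_{|w|})\in F_{i_n}^*(L_n(w)).$$
If $w\subsetneq w'$, then $L_n(w)$ is a suborder of $L_n(w')$ and $s_n(w')<s_n(w)$. The second coordinate decreases while the functional gives no new output.

Let $T_{n+1}$ consist of the sequences
$$v=((w_1,l_1),\dots,(w_p,l_p))$$
such that $w_1\subsetneq\dots\subsetneq w_p$ are nodes of $T_n$ of length at least $2$, each $l_j$ lies in $L_n(w_j)$, and $l_1>\dots>l_p$ in $L_n(w_p)$. For $p>0$ put $Kv=w_p$. This map has the required properties.

**The tree $T$.** Its nodes are the empty sequence and the sequences $(r_0,\dots,r_n)$ in which each $r_j\in T_j$ has length one and $r_j\subseteq Kr_{j+1}$ for $j<n$.

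**Proof of (a).** Given a path $(r_n)$, put $P_n=\bigcup_jK^jr_{n+j}$. The strings in this union form a chain with unbounded lengths, so $P_n$ is a path through $T_n$. The entries of $P_{n+1}$ give arbitrarily long initial segments of $P_n$, together with a descending sequence in $\bigcup_{w\subset P_n}L_n(w)$.

Suppose $\Psi_n$ with oracle $P_{m_n}$ produces an infinite valid stream. Then $j(w)$ tends to infinity along $P_n$, so the points $q_k$ have order type $\omega$. The descending sequence must therefore enter $\bigcup_jY_j$ and stay there. This proves (a).

**Proof of (b).** Each $r\in T_n$ of length one is the last entry of a unique node $(r_0,\dots,r_n)$ of $T$. Write $c_{n,r}$ for the element of $B$ attached to this node. Let $G_n$ and $\iota_{n,b}$ witness that $B$ absorbs $F_{i_n}^*\circ\omega^\Omega$.

We define $g_n(w)\in B$ for nonempty $w\in T_n$. The recursion is on $|w|$, simultaneously for all $n$, and maintains
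$$g_n(w)\le G_n(c_{n,w{\restriction}1}),\qquad g_n(w)<g_n(w')\quad\text{for }\emptyset\ne w'\subsetneq w.\tag{2}$$
For $|w|=1$, put $g_n(w)=G_n(c_{n,w})$.

Now let $|w|\ge2$ and $c=c_{n,w{\restriction}1}$. Let $V$ be the set of nonempty $v\in T_{n+1}$ with $Kv\subseteq w$. Each $v\in V$ is shorter than $w$, so $g_{n+1}(v)$ is already defined. The node of $T$ ending in $v{\restriction}1$ is a child of the node ending in $w{\restriction}1$. Hence $c_{n+1,v{\restriction}1}<c$, and absorption gives
$$g_{n+1}(v)\le G_{n+1}(c_{n+1,v{\restriction}1})<c.\tag{3}$$

We use these values to embed $L_n(w)$ into $\omega^{B{\restriction}c}$. The *stage* of $l\in L_n(w)$ is the least $k\ge2$ with $l\in L_n(w{\restriction}k)$. List $L_n(w)$ by stage, and in increasing order within each stage. Among the elements listed before $l$, let $l^-$ be the greatest below $l$ and $l^+$ the least above $l$. If $l^+$ exists, it has a smaller stage than $l$. For $l$ of stage $k$, define
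$$v(l)=v(l^+)^\frown(w{\restriction}k,l),\qquad h_w(l)=h_w(l^-)+\omega^{g_{n+1}(v(l))}.$$
A missing $v(l^+)$ is read as the empty sequence, and a missing $h_w(l^-)$ as $0$. Addition is the usual addition of Cantor normal forms. We have $v(l)\in V$, so $h_w(l)\in\omega^{B{\restriction}c}$ by (3).

We claim that, at each point in the listing, every listed element $l$ and its current immediate predecessor $l'$ satisfy
$$h_w(l)=h_w(l')+\omega^{g_{n+1}(v(l))},$$
with $h_w(l')=0$ if there is no predecessor. When $l$ is inserted, the equation for $l$ holds by definition. The only other affected element is $l^+$. By (2), we have $g_{n+1}(v(l))<g_{n+1}(v(l^+))$. Therefore
$$h_w(l)+\omega^{g_{n+1}(v(l^+))}=h_w(l^-)+\omega^{g_{n+1}(v(l^+))}=h_w(l^+).$$
This proves the claim, so $h_w$ is an embedding. By construction, it extends $h_{w'}$ whenever $w'\subseteq w$ and $|w'|\ge2$.

Finally put
$$g_n(w)=\iota_{n,c}\big(F_{i_n}^*(h_w)(s_n(w))\big).$$
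This is below $G_n(c)=g_n(w{\restriction}1)$. Since the embeddings $h_w$ cohere and $s_n$ decreases, (2) is preserved.

Each value is computed from finitely many values on shorter strings. Thus $(g_0(Z{\restriction}k))_{k\ge1}$ is a $Z$-computable descending sequence in $B$. ∎

## 4. Proofs of Theorems A and B

Let $Z$ compute $D$. Apply Proposition 5 to the sequence consisting of $\omega^\Omega$ and all $F_d$, and let $T$ and $X$ be the resulting tree and order. By Lemma 2,
$$\Phi_D(X)\text{ has a }Z\text{-computable descending sequence.}\tag{4}$$

Given a path through $T$, let $M$ consist of the sets computable from some $P_n$. We use Hirst's construction [Hi], in the form of [MM, §4]. Uniformly in a set $P$, it gives a $P$-computable order $Y$ and a $P$-computable descending sequence in $\omega^Y$, such that any descending sequence in $Y$ uniformly computes $P'$.

By Proposition 5(a), all finite jumps of all $P_n$ lie in $M$ and are uniformly computable from the path. Also, $M$ satisfies every $\mathrm{WOP}(F_d)$. By (1), we obtain:
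$$\begin{gathered}\text{Every path through }T\text{ computes a presentation of an }\omega\text{-model }M\ni Z\\ \text{of }\mathsf{ACA}_0+\forall E\prec D\ \mathrm{WOP}(\Phi_E).\end{gathered}\tag{5}$$

**Proof of Theorem A.** Both sides imply $\mathsf{ACA}_0$ over $\mathsf{RCA}_0$. For the right side this is immediate. For the left side, $\omega^X$ embeds into $\Phi_D(X)$ by the nested terms $[c_{x_1},[\dots[c_{x_r},0]\dots]]$, and the Girard–Hirst theorem [Hi] applies.

In $\mathsf{ACA}_0$ we first show
$$\mathrm{WOP}(\Phi_D)\ \leftrightarrow\ \Diamond_1\big(\forall E\prec D\ \mathrm{WOP}(\Phi_E)\big).\tag{6}$$
Proposition 4 gives the implication from right to left. Conversely, assume $\mathrm{WOP}(\Phi_D)$ and fix $Z\ge_TD$. By (4), $X$ is ill-founded, so $T$ has a path and (5) applies. In particular $Z^{(\omega)}$ exists. Since $Z$ was arbitrary, all $\omega$-jumps exist, and so $M$ has a full satisfaction relation. This proves (6).

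By reflexive induction, we may assume that Theorem A holds in all models. Every model containing $D$ then satisfies
$$\forall E\prec D\ \mathrm{WOP}(\Phi_E)\ \leftrightarrow\ \forall E\prec D\ \Diamond_1R_1(E)\ \leftrightarrow\ R_1(D).$$
Substituting in (6) gives the theorem. ∎

**Proof of Theorem B.** By Theorem A, $R_1(D)$ is equivalent to $\forall E\prec D\ \mathrm{WOP}(\Phi_E)$ in every $\omega$-model of $\mathsf{ACA}_0$.

For part 1, the set $I$ of Proposition 4 is computably enumerable in any member of $\mathcal P$. It is nonempty and has no least element, so searching through it produces a descending sequence.

Part 2 follows from (4) and (5), since the jump of a Kleene–Brouwer descending sequence computes a path. ∎

**Remark.** The jump in part 2 cannot be omitted when $D$ is a computable dilator. In fact, if $X$ is computable and ill-founded and $C$ is not $\Delta^0_2$, then some descending sequence in $X$ does not compute $C$.

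To see this, build a sequence by finite extensions inside the ill-founded part of $X$. Suppose that a functional $\Psi$ cannot be defeated above a nonempty condition $p$. Then the permitted extensions of $p$ give a value at every argument, and give only correct values. So $C(k)=i$ holds exactly when some finite descending $q\supseteq p$ gives the value $i$ at $k$, and every finite descending $q'\supseteq p$ giving another value ends below the last element of $q$. This makes $C$ a $\Delta^0_2$ set, a contradiction.

In particular, the lower bound of [MM] must be read with the jump, as in their Section 6. The statement for general $\alpha$ in their introduction omits it.

## 5. Proof of Theorem C

We use the following facts about predilators.

* (P1) Sum, product and $D\mapsto\Omega^D$ are monotone for $\lesssim$. If $D\lesssim D'$, then $R_n(D')$ implies $R_n(D)$.
* (P2) $A+\Omega^D\cdot Y\prec A+\Omega^{D+1}$ for every well-order $Y$.
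* (P3) If $X$ is an order and $E\prec A+P\cdot X$, then $E\prec A$, or $E\prec A+P\cdot(X{\restriction}x)+P$ for some $x\in X$.
* (P4) If $E\prec A+\Omega^D$, then $E\lesssim A$, or $E\lesssim A+\Omega^{D'}\cdot Y'$ for some $D'\prec D$ and some well-order $Y'$.

For (P1), add the witnessing well-orders and use transitivity. For (P2), use $\Omega^{D+1}\cong\Omega^D\cdot(2+\Omega)$ and $Y+1\lesssim\Omega$. For (P3), consider the summand in which the bounding term lies.

For (P4), let $E$ embed into $(A+\Omega^D)^{Y,u}$. If $u\in A(Y)$ or $u$ is the empty sequence, then $E\lesssim A$. Otherwise $u$ begins with some $(t,y)$. A sequence below $u$ consists of an optional first entry $(t,y')$ with $y'\le y$, followed by entries with exponents below $t$. So we can take $D'=D^{Y,t}$ and $Y'=2+Y$.

True instances of $\lesssim$ and $\prec$ remain true in any model that contains their witnesses.

**Lemma 6.** Let $M$ be a model of $R_n(A)$ and of $\forall A'\,(R_n(A')\to R_n(A'+P))$. If $X\in M$ is a well-order, then $M\models R_n(A+P\cdot X)$.

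*Proof.* Use arithmetical transfinite induction outside $M$, on $x\in X+1$, to show $M\models R_n(A+P\cdot(X{\restriction}x))$. For each $x'<x$, the induction hypothesis gives $M\models R_n(A+P\cdot(X{\restriction}x')+P)$. Now apply (P3) in $M$. ∎

**Lemma 7.** Let $1\le m\le n$. Suppose that every model containing $D$ and $P$ satisfies
$$\forall A'\ \forall E\prec D\ \big(R_n(A'+P)\to\Diamond_n(R_n(A')\wedge R_{n+1}(E))\big).\tag{7}$$
If $\Diamond_mR_n(A+P\cdot X)$ holds for every well-order $X$, then $\Diamond_m(R_n(A)\wedge R_{n+1}(D))$ holds.

*Proof.* The hypothesis implies that every set lies in a model, so $\omega$-jumps and satisfaction relations exist. Fix a true $\Pi^1_m$ sentence $\pi$.

Write $\mathsf{ACA}_0+R_n(A)$ as the universal closure of a $\Sigma^1_n$ formula $\rho$. Write $R_{n+1}(D)$ as $\forall U\chi(U)$, where $\chi(U)$ is a $\Sigma^1_{n+1}$ formula saying:

> If $U$ codes a predilator $E$, witnesses for $E\prec D$, and a true $\Pi^1_{n+1}$ sentence $\pi'$, then there is a model of $\pi'\wedge R_{n+1}(E)$.

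Form the usual tableau $S$ for $\omega$-logic, with constants for the parameters and new set constants $U_0,U_1,\dots$. Each node $\sigma$ carries a finite set $\Gamma_\sigma$ of sentences in negation normal form. The root carries $\{\pi\}$. Following a fair schedule, each step does one of the following:

* It adds a closed instance of $\rho$ or $\chi$, or a true literal about a parameter.
* It adds a conjunct, or an instance of a universal sentence, already present.
* It branches over the disjuncts of a disjunction, or over the numerical witnesses of an existential sentence.
* It witnesses an existential set quantifier by a fresh constant.

A node is a leaf exactly when it contains a false numerical literal or contradictory literals. An infinite branch gives an $\omega$-structure whose sets are those named by the constants and which satisfies all sentences on the branch. This is a model of $\pi\wedge R_n(A)\wedge R_{n+1}(D)$. Note that every sentence in the tableau is $\Sigma^1_{n+1}$, up to vacuous quantifiers.

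Suppose that $S$ is well-founded. Let $X$ be its Kleene–Brouwer order, and put $A_\sigma=A+P\cdot(X{\restriction}\sigma)$. If $\tau$ is a child of $\sigma$, then $A_\tau+P\lesssim A_\sigma$. All models below are taken to contain $A,D,P,X$ and the parameters of $\pi$.

Choose a model $N_0$ of $\pi\wedge R_n(A+P\cdot X)$, and a model $M$ containing the code of $N_0$. Call $\sigma$ *realized* if some model $N$ coded in $M$ satisfies $R_n(A_\sigma)$ and satisfies $\Gamma_\sigma$ under some interpretation of the new constants. This property is arithmetical in $M$, and the root is realized. A realized node is not a leaf. We show that it has a realized child, which contradicts well-foundedness.

Let $N$ realize $\sigma$. For every step except the addition of an instance of $\chi$, the same $N$ realizes a child, by (P1). So suppose that the child $\tau$ adds $\chi(U)$. If $N\models\chi(U)$, we are again done.

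Otherwise, in $N$, the set $U$ codes some $E\prec D$ and a sentence $\pi'$ such that there is no model of $\pi'\wedge R_{n+1}(E)$. By (7),
$$N\models\Diamond_n(R_n(A_\tau)\wedge R_{n+1}(E)).$$
The conjunction of $\Gamma_\sigma$ is provably equivalent to a $\Sigma^1_{n+1}$ sentence, so it can be reflected in $N$. We obtain a model $N'$, coded in $N$ and containing $U$, with
$$N'\models\textstyle\bigwedge\Gamma_\sigma\wedge R_n(A_\tau)\wedge R_{n+1}(E).$$
By the choice of $\pi'$, we have $N'\models\neg\pi'$. Hence $N'\models\chi(U)$ vacuously. Since $N'$ is also coded in $M$, it realizes $\tau$. ∎

**Proposition 8.** For fixed $n\ge1$ and $k\ge0$, $\mathsf{ACA}_0$ proves the following for all predilators $A$ and $D$.

(a) $\Diamond_n(R_n(A)\wedge R_{n+1}(D))\to R_n(A+\Omega^D)$.

(b) $R_n(A+\Omega^{D+1})\to\Diamond_n(R_n(A)\wedge R_{n+1}(D))$.

(c) $R_n(A+\Omega^k)\to\Diamond_n(R_n(A)\wedge R_{n+1}(k))$.

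*Proof.* First note that (a) implies
$$R_{n+1}(D)\wedge D'\prec D\ \to\ \forall A'\,\big(R_n(A')\to R_n(A'+\Omega^{D'})\big).\tag{8}$$
Indeed, the premise gives $\Diamond_{n+1}R_{n+1}(D')$. This reflects the $\Pi^1_{n+1}$ sentence $R_n(A')$ together with any true $\Pi^1_n$ sentence, so (a) applies to $A'$ and $D'$.

(a) By reflexive induction, assume that (a), and hence (8), holds in all models. Let $E\prec A+\Omega^D$, and let $\pi$ be a true $\Pi^1_n$ sentence. Take a model $M$ of $\pi\wedge R_n(A)\wedge R_{n+1}(D)$ that contains $E$ and all witnesses for (P4). If $E\lesssim A$, then $M\models R_n(E)$. Otherwise, (8) and Lemma 6 give $M\models R_n(A+\Omega^{D'}\cdot Y')$, and again $M\models R_n(E)$. Thus $\Diamond_nR_n(E)$ holds.

(b) By reflexive induction, assume that (b) holds in all models. If $E\prec D$, then $\Omega^{E+1}\lesssim\Omega^D$. So (7) holds with $P=\Omega^D$. By (P2), the premise of (b) gives $\Diamond_nR_n(A+P\cdot X)$ for every well-order $X$. Apply Lemma 7 with $m=n$.

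(c) Use induction on $k$ in the metatheory. For $k=0$, we have $A\prec A+\Omega^0$, and $R_{n+1}(0)$ is vacuous. If $E\prec k+1$, then $E\lesssim k$. Hence (c) for $k$ gives (7) with $D=k+1$ and $P=\Omega^k$. Now (P2) and Lemma 7 give (c) for $k+1$. ∎

**Proof of Theorem C.** Put $D_j(X)=\Omega_j(\Omega^k\cdot X)$. Below, $X$ and $W$ range over well-orders. There is a natural embedding $\Omega^D+W\to\Omega^{D+W}$ that sends $w$ to the one-term sequence with exponent $w$ and least coefficient. By induction on $j$,
$$D_j(X)+W\text{ embeds naturally into }D_j(X+W).\tag{9}$$
Also, $\Phi_D(W)$ embeds into $\Phi_{D+W}(0)$. To see this, apply Lemma 1 to the collapse that interprets $c_w$ as $\varphi_w(0)$ and leaves the other operations unchanged.

These embeddings are available in $\mathsf{RCA}_0$. So statement 2 of the theorem is equivalent to $\forall X\ \mathrm{WOP}(\Phi_{D_{n-1}(X)})$. By Theorem A, it is equivalent to
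$$\forall X\ \Diamond_1R_1(D_{n-1}(X)).\tag{10}$$
Both (10) and statement 1 imply $\mathsf{ACA}_0$, so we may work in that theory.

First,
$$\Diamond_1R_{n+1}(k+1)\ \leftrightarrow\ \forall X\ \Diamond_1R_n(D_0(X)).\tag{11}$$
From left to right, use (8) with $D'=k$, and Lemma 6 with $A=0$. From right to left, use Lemma 7 with $m=1$, $A=0$, $D=k+1$ and $P=\Omega^k$. Its hypothesis (7) holds by Proposition 8(c).

Second, for $m\ge1$ and $j\ge0$,
$$\forall X\ \Diamond_1R_{m+1}(D_j(X))\ \leftrightarrow\ \forall X\ \Diamond_1R_m(D_{j+1}(X)).\tag{12}$$
By (9), we have $D_j(X)\prec D_j(X+1)$. So (8), with $A'=0$, shows that every model of $R_{m+1}(D_j(X+1))$ satisfies $R_m(D_{j+1}(X))$.

Conversely, a model of $R_m(D_{j+1}(X+1))$ satisfies $R_m(\Omega^{D_j(X)+1})$, by (9) and (P1). By Proposition 8(b), each of its sets lies in a model of $R_{m+1}(D_j(X))$. This proves (12).

Applying (11) once and (12) exactly $n-1$ times shows that statement 1 is equivalent to (10). ∎
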